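\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\MPsup}{\overline{\MP}}
\newcommand{\MPinf}{\underline{\MP}}
\newcommand{\TPsup}{\overline{\TP}}
\newcommand{\TPinf}{\underline{\TP}}

\title{The Memory Needed Beyond a Step Counter\\ in Quantitative Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove showed that a step counter and at most one extra bit are enough to win certain mean-payoff and total-payoff games on infinite graphs. Their upper bounds require a finitely branching graph and an objective on the second level of the Borel hierarchy. We drop both requirements and determine, for all twelve classical objectives, how the number of memory states has to grow with the step count $n$.

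On finitely branching graphs, any unbounded growth suffices, however slow. This holds for a general class of objectives with no topological restriction. On arbitrary graphs with weights in $\{-W,\dots,W\}$, three of the twelve objectives are known to be memoryless. We show that six others need $Wn$ or $2Wn$ states, up to an additive constant, and that two need linear growth with threshold slope $W$. The last one, non-negative $\limsup$ mean payoff, needs only a step counter under finite branching. In general, a memory bound suffices for it if and only if it is superlinear.
\end{abstract}

\section{Introduction}

In a game on a graph, two players build an infinite path by moving a token along edges. Player~1 wins if the sequence of edge labels belongs to a given \emph{objective}. When such a game models a system and its environment, a winning strategy of Player~1 is a correct controller, and one would like to know how much that controller has to remember.

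\paragraph{Strategy complexity.}
On infinite graphs, finite memory is often not enough. A mild way to go further is to tell the strategy how many steps have been played. We assume that such a \emph{step counter} is available and measure the memory needed on top of it. An \emph{$f$-strategy} knows the step count $n$ and may use $f(n)$ memory states at step $n$. Constant functions $f$ give strategies with a step counter and finite memory. For weights in $\{-W,\dots,W\}$, the bound $f(n)=2Wn+1$ allows for a \emph{reward counter}, which stores the sum of the weights seen so far.

\paragraph{Quantitative objectives.}
We write $\MP$ and $\TP$ for mean and total payoff, with a bar above for the $\limsup$ and below for the $\liminf$. Three objectives admit memoryless strategies on all arenas: $\MPinf_{>0}$ and $\TPinf_{>-\infty}$ by Ohlmann and Skrzypczak~\cite{OS}, and $\TPinf_{=+\infty}$ with integer weights by Casares, Ohlmann and Vandenhove~\cite{COV}.

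The closest work to ours is that of Bose et al.~\cite{B}. They prove that over finitely branching arenas, a step counter suffices for every prefix-independent countable intersection of open step-monotonic objectives. This covers $\MPsup_{\ge0}$ and $\TPsup_{=+\infty}$. They also show that $\TPsup_{\ge0}$ needs exactly one more bit, and that no finite extra memory suffices for $\TPinf_{>0}$ or $\TPinf_{\ge0}$. They give no upper bound for the last two objectives, nor for any objective on the third level of the Borel hierarchy. For quantitative objectives on infinitely branching arenas, their counterexamples use unbounded weights. They ask about the third level and about the power of reward counters.

Growing memory has also been studied in stochastic models. Mayr and Munday~\cite{MM} consider step and reward counters in countable Markov decision processes. Hansen, Ibsen-Jensen and Kouck\'y~\cite{HIK} play the Big Match near-optimally, for the $\limsup$ payoff, in space that grows arbitrarily slowly.

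\paragraph{Our contributions.}
Let $\lambda(f)=\liminf_n f(n)/n$. Table~\ref{tab} collects the following results.
\begin{itemize}
\item Over finitely branching arenas, \emph{every unbounded $f$ suffices} for all twelve objectives, with arbitrary rational weights (Corollary~\ref{cor:fin}). This comes from a general theorem that assumes neither prefix-independence nor a bound on the Borel rank (Theorem~\ref{thm:fin}). For five objectives it cannot be improved, by~\cite{B} and Theorem~\ref{thm:lbfin}.
\item Over arbitrary arenas with weights in $\{-W,\dots,W\}$, eight objectives need linearly many states, and we find the exact slope. For the six total-payoff objectives among them, our bounds are tight up to an additive constant (Theorems~\ref{thm:linear} and~\ref{thm:ub}).
\item Over the same arenas, $f$ suffices for $\MPsup_{\ge0}$ if and only if $\lambda(f)=\infty$ (Theorems~\ref{thm:super} and~\ref{thm:ub}). Thus, without finite branching, even a step counter, a reward counter and finite memory together do not suffice for this objective, already with weights $-1,0,1$.
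\end{itemize}

The lower bounds rest on one construction, in which Player~1 has to count and the arena cannot help her to do so. We combine it with Wang's potential argument for approximate counting~\cite{Wang} and with Ramsey's theorem. The latter is used for pairs in~\cite{B}. We use it to make a strategy order-invariant, as is standard for local algorithms~\cite{NS}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & Finitely branching arenas, & \multicolumn{2}{l}{All arenas, weights in $\{-W,\dots,W\}$}\\
Objective & integer weights & sufficient & insufficient\\\hline\hline
$\MPinf_{>0}$, $\TPinf_{>-\infty}$, $\TPinf_{=+\infty}$ & memoryless \cite{OS,COV} & memoryless \cite{OS,COV} & \\\hline
$\MPsup_{\ge0}$ & $1$ state \cite{B} & $\lambda(f)=\infty$ & $\lambda(f)<\infty$\\
$\TPsup_{=+\infty}$ & $1$ state \cite{B} & $Wn+2$ & $Wn-\omega(1)$\\
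$\TPsup_{\ge0}$, $\TPsup_{>0}$ & $2$ states \cite{B} & $Wn+2$ & $Wn-\omega(1)$\\
$\TPsup_{>-\infty}$ & unbounded & $Wn+2$ & $Wn-\omega(1)$\\
$\MPsup_{>0}$, $\MPinf_{\ge0}$ & unbounded & $\lambda(f)>W$ & $\lambda(f)<W$\\
$\TPinf_{\ge0}$, $\TPinf_{>0}$ & unbounded & $2Wn+1$ & $2Wn-\omega(1)$
\end{tabular}
\caption{The number $f(n)$ of memory states needed in addition to a step counter. ``Unbounded'' means that $f$ suffices if and only if it is unbounded.}
\label{tab}
\end{table}

\paragraph{Structure.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lb} contains all lower bounds. The upper bounds for finitely branching and for arbitrary arenas are in Sections~\ref{sec:fin} and~\ref{sec:all}. These three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $w_{\le n}$ for the prefix of length $n$ of a word $w$, and $z^+$ for $\max(z,0)$.

\paragraph{Games.}
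An \emph{arena} over a set $C$ of colours has vertices $V=V_1\uplus V_2$ and edges $E\subseteq V\times C\times V$, with at least one edge leaving each vertex. It is \emph{finitely branching} if only finitely many edges leave each vertex. Player~$p$ chooses the next edge at vertices of $V_p$. Finite paths are \emph{histories} and infinite paths are \emph{plays}. Notions defined for words apply to paths through their colours. An \emph{objective} is a set $O\subseteq C^\omega$. It is \emph{prefix-independent} if adding or removing a finite prefix never changes membership.

\paragraph{Strategies.}
A \emph{strategy} of Player~1 picks an outgoing edge after each history that ends in $V_1$. It \emph{wins} from $v_0$ if all plays from $v_0$ consistent with it lie in $O$. The vertices from which some strategy wins form her \emph{winning region}.

A \emph{memory bound} is a non-decreasing function $f\colon\N\to\N\setminus\{0\}$. The letter $f$ always denotes one. Let $Q_n=\{1,\dots,f(n)\}$. An \emph{$f$-strategy} is given by an initial state in $Q_0$ and, for each step $n$, a move function $V_1\times Q_n\to E$ and an update function $Q_n\times E\to Q_{n+1}$. We say that $f$ \emph{suffices} for $O$ over a class of arenas if, in each arena of the class, Player~1 has a winning $f$-strategy from each vertex of her winning region. For constant $f$, this is the notion of sufficiency used in~\cite{B}.

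\paragraph{Quantitative objectives.}
Let $C\subseteq\Q$. For a finite word $u$, let $\TP(u)$ be the sum of its weights, and let $\MP(u)=\TP(u)/|u|$ if $u$ is non-empty. For $X\in\{\MP,\TP\}$ and $w\in C^\omega$, let $\overline X(w)=\limsup_nX(w_{\le n})$ and $\underline X(w)=\liminf_nX(w_{\le n})$. The twelve \emph{classical objectives} require one of these four values to be $>0$ or $\ge0$, or one of the two total payoffs to be $=+\infty$ or $>-\infty$. Note that
\begin{equation}\label{eq:chain}
\MPsup_{>0}\subseteq\TPsup_{=+\infty}\subseteq\TPsup_{>0}\subseteq\TPsup_{\ge0}\subseteq\TPsup_{>-\infty}\subseteq\MPsup_{\ge0}.
\end{equation}

\section{Lower bounds}\label{sec:lb}

In our arenas, Player~2 produces a sequence of weights and makes a claim about their sum. Player~1 must then judge the claim. The arena has to reward her for exposing false claims, but it must not reveal the sum. We therefore hide a natural number in a finite set, in such a way that its rank encodes the sum. Exposing a false claim replaces the hidden number by a smaller one, and this cannot go on forever.

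\paragraph{Approximate counting.}
The first lemma says that approximating a sum takes nearly as many states as computing it. The proof is Wang's~\cite{Wang}, adapted to larger digits and to a varying number of states. The interval labels it uses go back to~\cite{ABJ}.

\begin{lemma}\label{lem:count}
Let $D\ge1$. Consider a deterministic automaton, with transitions that may depend on the position, which reads words in $\{0,\dots,D\}^N$. Let $w_t$ be the number of states reached by words of length $t$. Suppose that any two words of length $N$ reaching the same state have sums that differ by at most $\Delta$. Then
\[\sum_{t<N}(Dt+1-w_t)^+\le\Delta(DN+1).\]
\end{lemma}
\begin{proof}
For a state $q$ reached at position $t$, let $a_q$ and $b_q$ be the least and the greatest sum of a word of length $t$ reaching it. For $0\le x\le Dt$, put $B_t(x)=\max\{b_q\mid a_q\le x\}$ and $g_t(x)=B_t(x)-x$. Some word has sum $x$, so $g_t(x)\ge0$. Let $\Phi_t=\sum_xg_t(x)$.

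The successor $q'$ of $q$ on digit $d$ satisfies $a_{q'}\le a_q+d$ and $b_{q'}\ge b_q+d$. Taking $d=0$ and $d=1$ gives $g_{t+1}(x)\ge g_t(x)$ and $g_{t+1}(x+1)\ge g_t(x)$. The function $B_t$ is non-decreasing and takes at most $w_t$ values. Hence $B_t(x-1)=B_t(x)$ for at least $Dt+1-w_t$ values $x\in\{1,\dots,Dt\}$, and for these we have $g_{t+1}(x)\ge g_t(x-1)=g_t(x)+1$. Thus $\Phi_{t+1}\ge\Phi_t+(Dt+1-w_t)^+$. Finally, $\Phi_0=0$ and $g_N(x)\le\Delta$ for all $x$.
\end{proof}

\paragraph{The arenas.}
Fix an integer $W\ge1$. Each arena has a parameter $D\ge1$ and consists of rounds $i=1,2,\dots$. Round $i$ starts at a fixed step $n_i$ and has integer parameters $G_i>iWn_i$, $L_i\ge2$ and $M_i\ge1$. We put
\[N_i=L_iG_i,\qquad R_i=DN_i+1,\qquad c_i=3L_i+2,\]
and drop the index $i$ when it is clear. Every vertex of the round records $i$ and a \emph{mode} $k\in\{1,\dots,i\}$, which we leave out of the notation. The elements of a finite set $S\subseteq\N$ are written $S[0]<S[1]<\cdots$. A round has four stages.

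\begin{enumerate}
\item \emph{Opening.} The entry vertex is either \emph{free} or carries a \emph{pin} $(m,y)$, with a \emph{level} $m\in\{0,\dots,M-1\}$ and a number $y\in\N$. Player~2 chooses a set $S\subseteq\N$ of size $(M-1)R+1$, subject to $S[mR]=y$ if there is a pin. This selects a path of $G$ edges to the vertex $(0,S)$. Its first $t$ weights sum to $-\lceil t/k\rceil$.
\item \emph{Counting.} At $(t,S)$ with $t<N$, Player~2 chooses a digit $d\in\{0,\dots,D\}$. He forms $S'$ by adding to $S$ any $d$ numbers above $\max S$ and any $D-d$ numbers below $\min S$. One edge leads to $(t+1,S')$.
\item \emph{Claim.} At $(N,T)$, where $|T|=MR$, Player~2 chooses $j\in\{0,\dots,DN\}$. An edge of weight $0$ leads to the vertex $(T,j)$.
\item \emph{Answer.} At $(T,j)$, Player~1 either \emph{accepts} or \emph{rejects at a level} $m'<M$. Each answer is a path of $2N$ edges to an entry of the next round. That entry is free after an acceptance. It carries the pin $(m',T[m'R+DN-j])$ after a rejection.
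\end{enumerate}

The play starts at the free entry of round~$1$. Only the vertices $(T,j)$ belong to Player~1. If Player~2 has no legal move at some vertex, we give it a loop of weight $1$. Player~1 then wins for all twelve objectives, and we disregard such plays in the next two lemmas.

We write $s$ for the sum of the digits of a round, and read the claim as ``$s\ge j$''. Exactly $DN-s$ numbers are added at the bottom of the set, so a round with pin $(m,y)$ satisfies
\begin{equation}\label{eq:pin}
y=T[mR+DN-s].
\end{equation}
Round $i$ ends by step $cG$, and the total payoff before it has absolute value less than $G/i$. In particular,
\begin{equation}\label{eq:open}
\text{the mean payoff at the end of the opening is }-1/k+O(1/i).
\end{equation}

\begin{definition}
We use four arenas of this shape. Since $2G\le N$, all their weights can be taken in $\{-W,\dots,W\}$.
\begin{itemize}
\item In $\A_1$, we have $D=W$, $M=1$ and $k=1$. Digit $d$ has weight $d-W$. The accepting path has non-negative weights with sum $WN-j+2G$. The rejecting path has weights $0$.
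\item In $\A_2$, we have $D=2W$, $M=1$ and $k=1$. Digit $d$ has weight $d-W$. The accepting path has sum $WN-j+2G$ and leads to a sink with a loop of weight $0$, instead of the next round. The rejecting path has weights $-W$.
\item In $\A_3$, we have $D=W$ and $M=1$, and $k$ is one plus the number of earlier acceptances. Digit $d$ has weight $d$. The accepting path has non-positive weights with sum $-j$. The rejecting path has weights $0$.
\item In $\A_4$, we have $D=W=1$, $L=15$ and $M_i=i$. Digits and answers are weighted as in $\A_1$. In place of the last edge of a rejection at level $m$, Player~2 may \emph{concede}: he takes an edge of weight $0$ to the free entry of the next round, in mode $m+1$. All other rounds have mode $1$.
\end{itemize}
\end{definition}

In $\A_1$, $\A_2$ and $\A_4$, the weights of an accepted round sum to
\begin{equation}\label{eq:acc}
2G-\lceil G/k\rceil+s-j.
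\end{equation}

\begin{lemma}\label{lem:win}
Player~1 wins $\A_1$ for $\TPsup_{=+\infty}$, and also for $\MPsup_{>0}$ if $L_i$ is constant. She wins $\A_2$ for $\TPinf_{>0}$, $\A_3$ for $\MPinf_{\ge0}$, and $\A_4$ for $\MPsup_{\ge0}$.
\end{lemma}
\begin{proof}
She accepts if $s\ge j$. Otherwise she rejects at the level of the pin, or at level $M-1$ if the entry was free. By~\eqref{eq:pin}, a rejection in a pinned round strictly decreases the pinned number. So pinned rounds cannot follow each other forever.

In $\A_1$, $\A_2$ and $\A_4$, an acceptance in round $i$ brings the total payoff above $(1-1/i)G$, by~\eqref{eq:acc}. It thus brings the mean payoff above $(1-1/i)/c$. This happens infinitely often in $\A_1$ and once in $\A_2$, which settles these two arenas.

In $\A_4$ it remains to consider plays with infinitely many concessions. Each is made at level $i-1$, where $i$ is the latest round with a free entry, and each is followed by a free entry. So the modes after concessions tend to infinity, and~\eqref{eq:open} gives $\MPsup\ge0$.

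In $\A_3$ she accepts infinitely often, so the modes tend to infinity. An accepting path subtracts at most what the digits have added. Hence the first $t$ weights of a round in mode $k$ sum to at least $-t/k-1$. Only $o(n)$ rounds begin before step $n$, so the total payoff at step $n$ is at least $-o(n)$.
\end{proof}

Call a round \emph{harmless} (to Player~2) if it ends with a rejection or satisfies $j\ge s+3G$.

\begin{lemma}\label{lem:lose}
A play in which all rounds are harmless has $\TPsup=-\infty$ in $\A_1$ and $\TPinf<0$ in $\A_2$. It has $\MPinf<0$ in $\A_3$ if $L_i$ is constant, and $\MPsup<0$ in $\A_4$ if its modes are bounded.
\end{lemma}
\begin{proof}
In $\A_1$ and $\A_4$, the first $t$ weights of a harmless round sum to at most $-\min(t,G)/k$. Indeed, positive weights occur only on an accepting path, where the sum is largest at the end and is given by~\eqref{eq:acc}. This settles $\A_1$. In $\A_4$ we have $\min(t,G)\ge t/c$. So if all modes are at most $\bar k$, the mean payoff never exceeds $-1/(c\bar k)$.

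In $\A_2$, the weights of a harmless round sum to at most $-2G$. The total payoff is therefore below $-1$ at the end of every round, including the last one if the sink is reached.

In $\A_3$, the weights of a harmless accepted round sum to at most $-3G$, so the mean payoff at its end is at most $-2/c$. If there are only finitely many acceptances, then the mode is eventually constant and~\eqref{eq:open} applies.
\end{proof}

\paragraph{Hiding the numbers.}
Fix an $f$-strategy $\sigma$. We show that Player~2 can pick his numbers so that $\sigma$ learns nothing from them. Cut a round into \emph{segments}: the opening path, the $N$ counting edges, and the rest. A segment is determined by a \emph{type} and a \emph{set}. The type consists of $i$, the mode, and the following data.
\begin{itemize}
\item For the opening, whether the entry is free and, if not, the level of the pin. The set is $S$.
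\item For a counting edge, $t$ and $d$. The set is $S'$. We recover $S$ by deleting its $d$ largest and $D-d$ smallest elements.
\item For the rest, $j$, the answer, and whether Player~2 concedes. The set is $T$.
\end{itemize}
For each type, every set of the right size gives a segment, and the steps at which it occurs depend only on the type. The \emph{effect} of a segment is a partial map on memory states. It is defined at $\mu$ if the segment is consistent with $\sigma$ when started in state $\mu$, and then returns the state at its end.

A round has finitely many types, each with finitely many possible effects. Ramsey's theorem states that for any finite colouring of the $r$-element subsets of an infinite set, there is an infinite subset on which the colouring is constant. Applying it once per type yields infinite sets $\N\supseteq H_1\supseteq H_2\supseteq\cdots$ with the following property: for each type of round $i$, all segments of that type whose set is included in $H_i$ have the same effect. We call it the effect of the type.

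An \emph{outline} is a sequence of types, made of complete rounds, such that the rules on modes and pin levels are respected and the successive effects are defined, starting from the initial memory state. An outline mentions no numbers. Player~2 can extend it by any digits and any claim, unless it has reached the sink. The answer is then determined by $i$, the mode, $j$, and the memory state after the counting stage.

In an outline, put $a_i=mR+DN-s$ if round $i$ has a pin of level $m$. Put $b_i=m'R+DN-j$ if round $i$ is rejected at level $m'$. The round is \emph{descending} if both are defined and $b_i\le a_i$. This implies $m'\le m$, because $0\le j,s<R$.

\begin{lemma}\label{lem:real}
If an outline ends in the sink or has infinitely many non-descending rounds, then it is the sequence of types of a play consistent with $\sigma$.
\end{lemma}
\begin{proof}
Let $r_i=M_iR_i$. It is enough to find sets $T_i\subseteq H_i$ of size $r_i$ such that $T_{i+1}[a_{i+1}]=T_i[b_i]$ whenever round $i+1$ is pinned. Indeed, $T_i$ and the types determine all segments of round $i$. Their sets are included in $H_i$, so they have the prescribed effects, and consecutive rounds fit together by~\eqref{eq:pin}.

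Let $i^*$ be the first non-descending round from $i$ on, with $i^*=i$ beyond the end of a finite outline. Call $y$ \emph{$i$-large} if $y\in H_{i^*}$ and at least $r_i+\dots+r_{i^*}$ elements of $H_{i^*}$ lie below $y$. The $i$-large numbers form an infinite subset of $H_i$. We choose the sets $T_i$ in order, ensuring that the number $y$ pinned in round $i$, if any, is $i$-large.

If the entry is free, let $T_i$ consist of $(i+1)$-large numbers. If the round is pinned and non-descending, put $y$ in position $a_i$, with elements of $H_i$ below it and $(i+1)$-large numbers above it. This works because $b_i>a_i$ if $b_i$ is defined. If the round is descending, then $(i+1)^*=i^*$. Take $r_i$ consecutive elements of $H_{i^*}$ with $y$ in position $a_i$. All of them are $(i+1)$-large.
\end{proof}

\paragraph{Linear lower bounds.}
We can now apply Lemma~\ref{lem:count} to the effects of the counting edges.

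\begin{lemma}\label{lem:confuse}
Consider $\A_1$, $\A_2$ or $\A_3$, and suppose that every round $i$ satisfies
\begin{equation}\label{eq:deficit}
\sum_{t<N}\bigl(Dt+1-f(n_i+G+t)\bigr)^+>3G(DN+1).
\end{equation}
Then every $f$-strategy has a consistent play in which all rounds are harmless.
\end{lemma}
\begin{proof}
We build an outline round by round. From the memory state reached after the opening, the effects of the counting edges form an automaton with $w_t\le f(n_i+G+t)$. By Lemma~\ref{lem:count}, two digit words with sums $s_1$ and $s_2>s_1+3G$ lead to the same state. The claim $j=s_2-1$ receives the same answer after both. If it is accepted, use the word with sum $s_1$. Otherwise use the word with sum $s_2$. In both cases the round is harmless and non-descending. Lemma~\ref{lem:real} provides the play.
\end{proof}

To choose the parameters, we use the following fact. For $\beta>\lambda(f)$ and an integer $a\ge1$,
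\begin{equation}\label{eq:sparse}
f(aG)\le\beta aG\quad\text{for infinitely many }G.
\end{equation}
To see this, take $G=\lfloor n/a\rfloor$ for large $n$ with $f(n)/n$ close to $\lambda(f)$, and use that $f$ is non-decreasing.

\begin{theorem}\label{thm:linear}
Over countable arenas with weights in $\{-W,\dots,W\}$, the bound $f$ does not suffice
\begin{enumerate}
\item for $\TPsup_{=+\infty}$, $\TPsup_{>0}$, $\TPsup_{\ge0}$ or $\TPsup_{>-\infty}$, if $Wn-f(n)\to\infty$ or $\lambda(f)<W$;
\item for $\TPinf_{>0}$ or $\TPinf_{\ge0}$, if $2Wn-f(n)\to\infty$ or $\lambda(f)<2W$;
\item for $\MPsup_{>0}$ or $\MPinf_{\ge0}$, if $\lambda(f)<W$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use $\A_1$ for the $\limsup$ objectives, $\A_2$ for item~2, and $\A_3$ for $\MPinf_{\ge0}$. By~\eqref{eq:chain} and Lemmas~\ref{lem:win}, \ref{lem:lose} and~\ref{lem:confuse}, it is enough to satisfy~\eqref{eq:deficit}, with constant $L_i$ in the case $\lambda(f)<D$. We choose the parameters round by round.

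If $Dn-f(n)\to\infty$, take any $G_i>iWn_i$. The summand in~\eqref{eq:deficit} tends to infinity with $t$, so a large $L_i$ works.

If $\lambda(f)<D$, choose $\delta\in(0,1)$ with $\lambda(f)<D-2\delta$, and let $L=\lceil49D^2/\delta^2\rceil$. By~\eqref{eq:sparse}, there is $G>iWn_i$ with
\[f((L+2)G)\le(D-2\delta)(L+2)G\le(D-\delta)N.\]
This bounds all values of $f$ in~\eqref{eq:deficit}. At least $\delta N/(4D)$ integers $t<N$ satisfy $t\ge N-\delta N/(2D)$, and each contributes at least $\delta N/2$. So the sum is at least $\delta^2N^2/(8D)>6DGN\ge3G(DN+1)$.
\end{proof}

\paragraph{A superlinear lower bound.}
In $\A_4$, Player~1 must remember the level of the pin while she counts. We show that each level on which she can insist costs her a linear number of states.

\begin{theorem}\label{thm:super}
If $\lambda(f)<\infty$, then $f$ does not suffice for $\MPsup_{\ge0}$ over countable arenas with weights in $\{-1,0,1\}$.
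\end{theorem}
\begin{proof}
Fix $\beta>\lambda(f)$. By~\eqref{eq:sparse}, we can build $\A_4$ with $f(17G_i)\le17\beta G_i$ for all $i$. Then at most $17\beta G$ memory states are available at each step of a counting stage. Fix an $f$-strategy and consider its outlines.

Call a memory state at the start of the counting stage of round $i$ \emph{$m$-exact} if the following holds from that state, in mode $1$, for all digit words: every claim $j<s$ is accepted, and every claim $j\ge s+3G$ is rejected at level $m$.

We first show that each round has $m$-exact states for at most $9\beta$ levels $m$. From an $m$-exact state, two words reaching the same final state cannot have sums $s_1$ and $s_2>s_1+3G$. Otherwise the claim $s_2-1$ would be both accepted and rejected. So Lemma~\ref{lem:count}, with $N=15G$, gives
\[\sum_{t<12G}w_t\ \ge\ \sum_{t<12G}(t+1)-3G(15G+1)\ \ge\ 24G^2.\]
Moreover, no state at a position $t<12G$ is reachable from exact states of two different levels. Otherwise, continue with digits $0$ and claim $j=15G$, which would have to be rejected at both levels. The number of levels is thus at most $12G\cdot17\beta G/(24G^2)\le9\beta$.

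Call $m$ \emph{persistent} if all but finitely many rounds have an $m$-exact state. There are at most $9\beta$ persistent levels. We now show that every finite outline can be extended by harmless rounds, at least one of them non-descending, with concessions at persistent levels only.

Call a round \emph{quiet} if it is harmless and has no concession. A quiet round is always available: take all digits $0$ and $j=N$. If some extension by quiet rounds contains a non-descending round, we are done. Otherwise all rounds of all quiet extensions are descending, so they end in rejections whose levels do not increase. Choose a non-empty quiet extension whose last rejection has the least possible level $m$. In any further quiet extension, each round has mode $1$ and a pin of level $m$, is descending, and is rejected at level $m$.

The memory state at the start of the counting stage of any such round is $m$-exact. Indeed, if $j\ge s+3G$, then the round is harmless, so it is rejected at level $m$. If $j<s$, then a rejection would make the round harmless, hence descending at level $m$, and this requires $j\ge s$. So $m$ is persistent. Let Player~2 concede at the end of the chosen extension, and add one quiet round. Its entry is free, so it is non-descending.

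Repeating this gives an outline with only harmless rounds, infinitely many non-descending rounds, and bounded modes. By Lemmas~\ref{lem:real} and~\ref{lem:lose}, the strategy admits a play with $\MPsup<0$. Yet Player~1 wins $\A_4$, by Lemma~\ref{lem:win}.
\end{proof}

A strategy with a step counter, a reward counter and $K$ further states is an $f$-strategy for $f(n)=K(2n+1)$. For this $f$ the proof works with $\beta=3K$ and any admissible $G_i$. So a single arena defeats all such strategies.

\paragraph{Finite branching.}
For three objectives, Player~2 can afford to choose his numbers by waiting. The construction then shows that the bound of the next section is tight for them.

\begin{theorem}\label{thm:lbfin}
No bounded $f$ suffices for $\TPsup_{>-\infty}$, $\MPsup_{>0}$ or $\MPinf_{\ge0}$ over finitely branching arenas with weights in $\{-1,0,1\}$.
\end{theorem}
\begin{proof}
We may assume that $f$ is a constant $K$. Choose $L\ge2$ with $\sum_{t<L}(t+1-K)^+>3(L+1)$. We modify $\A_1$ and $\A_3$, for $W=D=1$, in two ways.

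First, each entry is preceded by an infinite waiting chain, which Player~2 may leave after any positive number of edges. He thereby chooses the step $n_i$. It is recorded in all vertices of round $i$ and of the following chain. We set $G_i=in_i+1$ and require all numbers used in round $i$ to be less than $n_i$. The arena is now finitely branching.

Second, a round has only $L$ digits, and each counting edge becomes a path of $G$ edges of the same weight. The claim $j$ is at most $L$, a rejection pins $T[L-j]$, and the accepting path is weighted as for the claim $jG$. Our estimates for single rounds remain valid with $sG$ and $jG$ in place of $s$ and $j$. An accepted round is now harmless if $j\ge s+3$.

For the Ramsey argument, add $n_i$ as largest element to the set of each segment of round $i$. Treat the wait after round $i$ as one more segment of that round. Its type gives the next mode and says whether there is a pin. Its set consists of $n_i$, $n_{i+1}$ and the pinned number, if any. The first wait is a segment of round $1$ with set $\{n_1\}$. Type and set again determine a segment and the steps at which it occurs. Effects are partial maps on $K$ states, so there are finitely many. Sets in which $n_{i+1}$ does not come after the end of round $i$ get an extra colour, which no infinite homogeneous set can have.

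In Lemma~\ref{lem:real}, now with $r_i=L+1$, $a_i=L-s$ and $b_i=L-j$, choose the sets $T_i$ as before. Then choose each $n_i\in H_i$ in turn, large enough. By the choice of $L$, the proof of Lemma~\ref{lem:confuse} gives, against any $f$-strategy, a play with infinitely many rounds, all harmless.

It remains to weight the chains. For $\TPsup_{>-\infty}$ in $\A_1$ and $\MPinf_{\ge0}$ in $\A_3$, use weight $0$. Waiting forever then wins for Player~1, and the proofs of Lemmas~\ref{lem:win} and~\ref{lem:lose} apply to the other plays. For $\MPsup_{>0}$ in $\A_1$, give weight $1$ to every $i$-th waiting edge before round $i$, and weight $0$ to the others. Waiting forever yields mean payoff $1/i$, so Player~1 still wins. In a play with infinitely many rounds, all harmless, the waits contribute $o(n)$ to the total payoff at step $n$, and the rounds contribute at most $0$. So that play has $\MPsup\le0$.
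\end{proof}

\section{Finitely branching arenas}\label{sec:fin}

Bose et al.~\cite{B} turn a strategy into a step-counter strategy by imitating its worst history among those with the current length and end vertex. We refine this idea by comparing only histories that share a short summary of the past. The summary grows as slowly as we like, and a compactness argument shows that its limit is the summary of a genuine play.

\paragraph{Step orders.}
A \emph{step order} consists of a total preorder $\preceq$ on each set $C^n$, such that $u\preceq u'$ implies $uc\preceq u'c$ for all $c\in C$. Every step-monotonic objective in the sense of~\cite{B} induces one. An \emph{event} is a set $A\subseteq C^*$ such that $u\in A$ and $u\preceq u'$ imply $u'\in A$.

Fix a step order and events $A_1,A_2,\dots$. We say that $w'\in C^\omega$ \emph{dominates} $w\in C^\omega$ if, for every $i$,
\begin{itemize}
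\item if infinitely many prefixes of $w$ lie in $A_i$, then so do infinitely many prefixes of $w'$, and
\item if all but finitely many prefixes of $w$ lie in $A_i$, then so do all but finitely many prefixes of $w'$.
\end{itemize}

\begin{theorem}\label{thm:fin}
Let $f$ be unbounded, and let $v_0$ be a vertex of an arena in which finitely many edges leave each vertex of Player~2. For every strategy $\tau$ of Player~1 there is an $f$-strategy $\sigma$ such that each play from $v_0$ consistent with $\sigma$ dominates some play from $v_0$ consistent with $\tau$.

Hence, over finitely branching arenas, $f$ suffices for every objective that is upward closed under domination.
\end{theorem}
\begin{proof}
Choose $0=k_0<k_1<\cdots$ with $f(k_e)\ge2^{e(e+1)}$. \emph{Epoch} $e$ is the interval $[k_e,k_{e+1})$. Write $\chi_i$ for the indicator function of $A_i$. The \emph{record} of a history $h$ is the set
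\[\{(e,i,\chi_i(h_{\le t}))\mid 1\le i\le e,\ t\le|h|,\ t\text{ in epoch }e\}.\]
If $n$ is in epoch $e$, then histories of length $n$ have at most $2^{e(e+1)}\le f(n)$ different records. These records are the memory states at step $n$, and the initial state is $\emptyset$.

A \emph{$\tau$-history} is a history from $v_0$ consistent with $\tau$. There are finitely many of each length. Call $(v,n,P)$ \emph{realised} if some $\tau$-history of length $n$ ends in $v$ and has record $P$. In that case, let $h(v,n,P)$ be a $\preceq$-least such history. At a realised triple, $\sigma$ plays $\tau(h(v,n,P))$ if $v\in V_1$. When the edge $a$ is taken, its new memory state is the record of $h(v,n,P)\,a$. This is a $\tau$-history, so the next triple is realised as well. Elsewhere, $\sigma$ is defined arbitrarily.

Let $\rho=a_1a_2\cdots$ be a play from $v_0$ consistent with $\sigma$, with vertices $v_n$ and memory states $P_n$. Put $h_n=h(v_n,n,P_n)$ and $g_{n+1}=h_na_{n+1}$. Minimality gives $h_n\preceq g_n$, and so by induction
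\begin{equation}\label{eq:dom}
h_n\preceq g_n\preceq\rho_{\le n}\qquad\text{for all }n\ge1.
\end{equation}
If $n\ge1$ is in epoch $e$, then $P_n=P_{n-1}\cup\{(e,i,\chi_i(g_n))\mid1\le i\le e\}$. Therefore, for every $e$ and every $n\ge k_{e+1}$, the triples of $P_n$ with first entry $e$ are exactly the $(e,i,\chi_i(g_t))$ with $1\le i\le e$ and $t$ in epoch $e$.

The prefixes of the histories $h_n$ form an infinite, finitely branching tree. By K\H{o}nig's lemma it has an infinite branch $\pi$, which is a play consistent with $\tau$. For each $e$, the history $\pi_{\le k_{e+1}}$ is a prefix of some $h_n$, whose record is $P_n$. Hence, for $1\le i\le e$,
\[\{\chi_i(\pi_{\le t})\mid t\text{ in epoch }e\}=\{\chi_i(g_t)\mid t\text{ in epoch }e\}.\]
So if $\pi_{\le t}\in A_i$ for infinitely many $t$, or for all but finitely many $t$, then the same is true of $g_t$. By~\eqref{eq:dom}, it is then true of $\rho_{\le t}$. Thus $\rho$ dominates $\pi$.
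\end{proof}

\begin{corollary}\label{cor:fin}
Let $U\subseteq[-\infty,+\infty]^4$ be upward closed. Over finitely branching arenas with rational weights, every unbounded $f$ suffices for the objective $(\MPsup,\MPinf,\TPsup,\TPinf)\in U$. In particular, it suffices for the twelve classical objectives and all their unions and intersections.
\end{corollary}
\begin{proof}
Order words of equal length by their total payoff. As events, take the sets $\{u\mid\TP(u)\ge q\}$ and $\{u\mid\MP(u)\ge q\}$ for $q\in\Q$. If $w'$ dominates $w$, then each of the four values of $w'$ is at least that of $w$.
\end{proof}

\section{Arbitrary arenas}\label{sec:all}

We now match Theorems~\ref{thm:linear} and~\ref{thm:super}. We rely on the following consequence of the positional determinacy of infinity games and parity games.

\begin{theorem}[Gr\"adel and Walukiewicz~\cite{GW}]\label{thm:GW}
Consider an arbitrary arena whose vertices carry labels in $\N$. For each of the following conditions, Player~1 has a memoryless strategy that wins from her whole winning region: some label occurs infinitely often; no label does; a given label does (B\"uchi); a given label does not (co-B\"uchi).
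\end{theorem}

A \emph{tracker} is a deterministic automaton over $C$ whose transitions and state labels may depend on the step, and which accepts by one of these four conditions.

\begin{lemma}\label{lem:track}
Let $O$ be a prefix-independent objective, recognised by a tracker with at most $g(n)$ reachable states at step $n$, where $g$ is non-decreasing. If $f(n)\ge g(n)$ for all $n\ge n_0$, then $f$ suffices for $O$ over all arenas.
\end{lemma}
\begin{proof}
By prefix-independence, Player~1 can stay in her winning region without using memory. She does so until step $n_0$ and then starts the tracker. From there she follows the memoryless strategy given by Theorem~\ref{thm:GW} in the product of the arena, the step counter and the tracker. At step $n$ this takes $g(n-n_0)\le f(n)$ states.
\end{proof}

\begin{theorem}\label{thm:ub}
Over arbitrary arenas with weights in $\{-W,\dots,W\}$, the bound $f$ suffices
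\begin{enumerate}
\item for $\TPsup_{=+\infty}$, $\TPsup_{>0}$, $\TPsup_{\ge0}$ and $\TPsup_{>-\infty}$, if $f(n)\ge Wn+2$ for all large $n$;
\item for $\TPinf_{>0}$ and $\TPinf_{\ge0}$, if $f(n)\ge2Wn+1$ for all large $n$;
\item for $\MPsup_{>0}$ and $\MPinf_{\ge0}$, if $\lambda(f)>W$;
\item for $\MPsup_{\ge0}$, if $\lambda(f)=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $c_n$ for the $n$-th weight and $x_n=c_1+\dots+c_n$. For the five prefix-independent objectives, we give a tracker and apply Lemma~\ref{lem:track}. The sequences $y_n$ below start with $y_0=0$.

\emph{The objective $\TPsup_{=+\infty}$.} Let $y_n=\min(1,\min(y_{n-1},0)+c_n)$. By induction, $y_n=\min(1,x_n-\max_{t<n}x_t)$ for $n\ge1$. This takes at most $Wn+2$ values. The integer sequence $x_n$ is unbounded above if and only if $y_n=1$ infinitely often.

\emph{The objectives $\TPsup_{>-\infty}$ and $\MPsup_{>0}$.} Let $u_n=0$ for the first. Let $u_n=\lceil\delta n\rceil$ for the second, where $\delta>0$ and $W+\delta<\lambda(f)$. Put $y_n=\min(y_{n-1}+c_n,u_n)$, so that $y_n\le x_n$ and $-Wn\le y_n\le u_n$. If $y_n=u_n$ infinitely often, then both sequences of sums satisfy the objective. Otherwise $x_n-y_n$ is eventually constant. In both cases, one sequence satisfies the objective if and only if the other does. Label step $n$ by the least $m\in\{1,\dots,n\}$ with $y_n\ge-m$, respectively $y_n\ge n/m$, and by $n$ if there is none. The objective holds if and only if some label occurs infinitely often.

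\emph{The objective $\MPinf_{\ge0}$.} Run the tracker for $\MPsup_{>0}$ on the negated weights, and accept if no label occurs infinitely often.

\emph{The objective $\MPsup_{\ge0}$.} The function $h(n)=\max(1,\min_{t\ge n}\lfloor f(t)/(2Wt+1)\rfloor)$ is non-decreasing and unbounded. The state is $(x_n,m_n)$, with $m_0=1$. Mark step $n$ if $m_n<h(n)$ and $x_n\ge-n/m_n$. Let $m_{n+1}=m_n+1$ if step $n$ is marked, and $m_{n+1}=m_n$ otherwise. There are infinitely many marks if and only if $\MPsup\ge0$. Since $m_n\le h(n)$, there are at most $(2Wn+1)h(n)$ states, which is at most $f(n)$ for large $n$.

\emph{Total payoff with threshold $0$.} These four objectives ask that $x_n\ge r$, for $r=0$ or $r=1$, infinitely often or for all but finitely many $n$. They are B\"uchi or co-B\"uchi conditions on the product arena $V\times\Z$, whose second component adds up the weights. Let $Z$ be the winning region there, and let $\tau$ be the strategy of Theorem~\ref{thm:GW}. Suppose that the bound on $f$ holds from step $n_0\ge1$ on. Put $u_n=-Wn$ for $n<n_0$. For $n\ge n_0$, put $u_n=1$ in the $\limsup$ case and $u_n=Wn+1$ in the $\liminf$ case.

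At the current vertex $v_n$, Player~1 maintains a value $y_n$ with $(v_n,y_n)\in Z$ and $-Wn\le y_n\le x_n$, and plays as $\tau$ does at $(v_n,y_n)$. After the $n$-th edge she computes $y=y_{n-1}+c_n$, for which $(v_n,y)\in Z$. If $y<u_n$, she sets $y_n=y$. Otherwise, $y_n$ is the least integer $z\ge u_n$ with $(v_n,z)\in Z$, which is at most $y$. She only needs to store $\min(y_n,u_n)$, since this value, $v_n$ and $n$ determine $y_n$. That takes one state before step $n_0$, and afterwards $Wn+2$ or $2Wn+1$ states.

If $y_n<u_n$ for all large $n$, then the pairs $(v_n,y_n)$ eventually form a play consistent with $\tau$. So $y_n$ satisfies the condition, and hence so does $x_n$. Otherwise $x_n\ge u_n$ infinitely often. This is impossible in the $\liminf$ case and winning in the $\limsup$ case.
\end{proof}

For mean payoff, we also obtain an exact criterion without assuming integer weights.

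\begin{corollary}
Over arbitrary arenas with weights in $\Q\cap[-1,1]$, and for each of $\MPsup_{>0}$, $\MPsup_{\ge0}$ and $\MPinf_{\ge0}$, the bound $f$ suffices if and only if $\lambda(f)=\infty$.
\end{corollary}
\begin{proof}
If $\lambda(f)<\infty$, use Theorem~\ref{thm:super}, or Theorem~\ref{thm:linear} with $W>\lambda(f)$ and all weights divided by $W$. Conversely, round the $n$-th weight down to a multiple of $2^{-r(n)}$, where $r\colon\N\to\N$ is non-decreasing and unbounded. This changes neither $\MPsup$ nor $\MPinf$, and the rounded sum takes at most $2^{r(n)+1}n+1$ values. Use it in the three trackers above, without the cap $u_n$. If $r$ and $h$ grow slowly enough, then Lemma~\ref{lem:track} applies.
\end{proof}

\section{Conclusion}

Under finite branching, a step counter is almost enough for every classical quantitative objective, since any unbounded amount of extra memory completes it. Without finite branching, each of these objectives, over bounded integer weights, is either memoryless or needs at least linearly many states. A reward counter is then optimal for $\TPinf_{>0}$ and $\TPinf_{\ge0}$ up to an additive constant. It has about twice as many states as necessary for six other objectives, and too few for $\MPsup_{\ge0}$.

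Our bounds do not decide the critical case $\lambda(f)=W$ for $\MPsup_{>0}$ and $\MPinf_{\ge0}$. We have also not sought tight bounds for total payoff with non-integer weights, beyond Corollary~\ref{cor:fin}.

\end{document}
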